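# Graphs with few realizations: stability and a near-optimal finite basis for the hereditary closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrus, Trenk and Whitman proved, with a computer search, that the hereditary closure of the unigraphs has finitely many minimal forbidden induced subgraphs. We prove this for the hereditary closure of the graphs whose degree sequence has at most $k$ non-isomorphic realizations, for every $k$. The largest minimal forbidden induced subgraph has between $2k$ and $k\,\mathrm{polylog}\,k$ vertices. We also show that a graph with at most $k$ realizations becomes a unigraph after $O(\log^2k)$ vertices are deleted, and that this order is best possible. No computation is used.

## 1. Introduction

Graphs are finite and simple, logarithms are to base 2, and one graph *contains* another if it has it as an induced subgraph. A *realization* of $H$ is a graph on $V(H)$ in which every vertex has the same degree as in $H$. Let $r(H)$ be the number of isomorphism classes of realizations. Thus $H$ is a *unigraph* if $r(H)=1$. Put
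$$\mathcal H_k=\{G:\ G\text{ is contained in some }H\text{ with }r(H)\le k\}.$$

**Previous results.** Tyshkevich [11] classified the unigraphs. Barrus [1] found the 16 minimal forbidden induced subgraphs of their largest hereditary subclass. Barrus, Trenk and Whitman [2] characterized $\mathcal H_1$ by its structure, by its degree sequences, and by a finite list of minimal forbidden induced subgraphs. The completeness of that list rests on a two-day computation. Later work includes algorithms for unigraphs [5] and a classification of prime graphs admitting at most four switches [10].

For $k\ge2$, the only applicable finiteness result we know is the theorem of Chudnovsky and Seymour [6]. It says that degree sequences are well-quasi-ordered by Rao's relation, in which $\pi\preceq\pi'$ if some graph with sequence $\pi'$ contains one with sequence $\pi$. It gives finitely many Rao-minimal forbidden sequences, with no bound on their length. It does not by itself give finitely many minimal forbidden induced subgraphs, since these need not have Rao-minimal degree sequences, even for $k=1$ [2].

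**New results.** In both theorems $C$ is an absolute constant.

**Theorem 1.** *For every $k\ge1$, the class $\mathcal H_k$ has finitely many minimal forbidden induced subgraphs. The largest number $\mu(k)$ of vertices in one of them satisfies*
$$2k\le\mu(k)\le k\,(2+\log k)^C.$$

**Theorem 2.** *Every graph $H$ has a set $X$ of at most $C\log^2r(H)$ vertices such that $H-X$ is a unigraph. Hence every graph in $\mathcal H_k$ can be brought into $\mathcal H_1$ by deleting at most $C\log^2k$ vertices. Both bounds are best possible up to the value of $C$.*

Replacing an induced subgraph by one of its realizations preserves all degrees, so membership in $\mathcal H_k$ depends only on the degree sequence. Theorem 1 therefore also bounds the length of the Rao-minimal forbidden sequences. It gives polynomial-time recognition of $\mathcal H_k$ for each fixed $k$. Theorem 2 extends the structural description in [2] to every $\mathcal H_k$, up to an exceptional set of optimal order. We do not list the forbidden graphs; for $k=1$, the list in [2] remains the more precise statement.

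## 2. Preliminaries

A *degree class* is the set of all vertices of a given degree. A vertex $z\notin\{u,v\}$ *separates* $u,v$ if it is adjacent to exactly one of them. We have
$$\#\{\text{separators adjacent to }u\}-\#\{\text{separators adjacent to }v\}=\deg u-\deg v.\tag{1}$$
Vertices with no separator are *twins*. This is an equivalence relation whose classes are cliques or stable sets.

A *switch* consists of disjoint pairs $\{a,c\},\{b,d\}$ such that $ab,cd$ are edges and $ad,cb$ are non-edges. *Performing* it toggles these four adjacencies. It is *trivial* if $a,c$ have no separator besides $b,d$, or $b,d$ have none besides $a,c$. Performing a trivial switch amounts to transposing two vertices, as observed in [1].

Suppose $V(F)$ is partitioned into a clique and a stable set, called its *sides*. The *composition* $F\circ G$ is obtained from the disjoint union by joining the clique side to all of $G$. A graph is *indecomposable* if it is not a composition of two nonempty graphs. We use three known results.

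* **(F1)** Any two realizations of a graph are connected by a sequence of switches [8].
* **(F2)** Every graph $H$, with or without specified sides, is a composition $H_1\circ\dots\circ H_n$ of indecomposable *factors*. The sequence of factors is unique up to isomorphisms respecting sides. The realizations of $H$ are the compositions of realizations of the $H_i$, and these are again indecomposable [11].
* **(F3)** The vertex sets of the factors are the components of the hypergraph formed by the vertex sets of the switches [3].

Call a factor *proper* if it has at least two vertices. A proper factor has no isolated or dominating vertex. If it has sides, each of its vertices has a neighbour and a non-neighbour on the other side. It follows that its vertex set is a union of degree classes of $H$, and that degrees determine its sides. Thus a switch that is trivial in its factor is trivial in $H$, and
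$$r(H)=\prod_i r(H_i).\tag{2}$$

A *pattern* on a graph is a vertex colouring together with a symmetric $0/1$ function $P$ on pairs of colours, equal colours included. A vertex used as an argument of $P$ stands for its colour. The *deviation graph* $D$ consists of the pairs $uv$ whose adjacency differs from $P(u,v)$.

A pattern is a *model* if every component of $D$ is a star, with a designated centre and zero or more leaves. The model is *pure* if, in each star, all leaves have one colour. Two stars have the same *shape* if a colour-preserving bijection between them maps centre to centre.

In a model of a factor, we require each colour to lie within one side when there are sides. Then leaves of the same star and colour are twins in the whole graph, as are leafless stars of the same colour. Two stars of the same shape are exchanged by an automorphism fixing all other vertices.

In Sections 3–5, put $L=2+\log r(H)$. All implied constants are absolute.

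## 3. Two ways to count realizations

A *switch system* in $H$ is a graph $\Gamma$ whose nodes are disjoint pairs of vertices of $H$, and in which adjacent nodes form a switch. A subgraph of $\Gamma$ without isolated nodes is *admissible* if each of its odd-degree nodes consists of two vertices of different degrees in $H$. The empty subgraph is admissible.

The next proof uses the triangularity of subgraph counts, as in Lovász [9]. The parallel and crossed matchings recall the construction of Cai, Fürer and Immerman [4].

**Lemma 3.** *The admissible subgraphs of a switch system fall into at most $r(H)$ isomorphism classes. In particular, a switch system with $n$ nodes has at most $L+n+n\log n$ edges.*

*Proof.* Write each node as $p=\{p^+,p^-\}$, and put $\sigma(p^\pm)=\pm1$. For $\xi\in\{\pm1\}^{E(\Gamma)}$, let $A_\xi$ be the adjacency matrix of the realization with
$$A_\xi(u,v)=\tfrac12\bigl(1+\xi_{pq}\sigma(u)\sigma(v)\bigr)\qquad(pq\in E(\Gamma),\ u\in p,\ v\in q),$$
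and with all other entries as in $H$. For a graph $F$ without isolated vertices, define
$$f_F(\xi)=\sum_{\varphi}\ \prod_{uv\in E(F)}A_\xi(\varphi u,\varphi v)\prod_{u\text{ of odd degree in }F}\deg(\varphi u),$$
summed over injections $\varphi:V(F)\to V(H)$. This depends only on the isomorphism class of the realization. So the functions $f_F$ span a space of dimension at most $r(H)$.

Let $I$ be an admissible subgraph with as many edges as $F$. Consider the coefficient of $\prod_{e\in E(I)}\xi_e$ in the multilinear expansion of $f_F$. An injection contributes only if it sends exactly one edge of $F$ into each switch of $I$. Projection to nodes then maps $V(F)$ onto $V(I)$ and is bijective on edges. So the coefficient vanishes unless $F$ has more vertices than $I$ or $F\cong I$. If $F\cong I$, it equals
$$2^{-|E(I)|}\,|\mathrm{Aut}\,F|\prod_{p\text{ even in }I}2\prod_{p\text{ odd in }I}(\deg p^+-\deg p^-)\ne0.$$

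Hence the $f_I$, one for each admissible isomorphism type, are linearly independent. Indeed, in a nontrivial relation, take an occurring $I$ with the most edges and, subject to that, the most nodes. Its monomial cannot cancel.

Finally, if $\Gamma$ has $m$ edges, it has at least $2^{m-n}$ edge sets with all degrees even. Each isomorphism type occurs at most $n!$ times among them. ∎

The *type* of a pair $uv$ is the unordered pair of degrees of $u,v$ in $H$. A *near-realization* is a graph on $V(H)$ with the same degree sum as $H$ on each degree class of $H$. Its *form* is the polynomial $\sum_{uv}\lambda_{\deg u}\lambda_{\deg v}$, summed over its edges, with degrees taken in $H$.

A *square* in a near-realization consists of four distinct pairs: edges of types $ij,i'j'$ and non-edges of types $ij',i'j$, where $i\ne i'$ and $j\ne j'$. Its *row set* is $\{i,i'\}$.

**Lemma 4.** *Near-realizations have at most $r(H)$ different forms. A near-realization has at most $5L$ squares with pairwise disjoint row sets.*

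*Proof.* The first assertion is the usual argument for joint degree matrices; see [7]. A near-realization that is not a realization has vertices $u,v$ in one class whose degrees are respectively too large and too small. By (1), some edge $uz$ can be replaced by $vz$. This preserves the form, and repeating it gives a realization. Isomorphic realizations have equal forms.

For each of the given squares, $\{j,j'\}$ meets at most two other row sets. A digraph of maximum outdegree two has a 5-colourable underlying graph. So we can keep a fifth of the squares with no such meetings. These squares share no pair, and toggling any subfamily gives a near-realization. Each changes the form by $-(\lambda_i-\lambda_{i'})(\lambda_j-\lambda_{j'})$, which involves a variable appearing in none of the other changes. All subfamilies therefore give different forms. ∎

## 4. A sparse deviation graph

Throughout this section $H$ is indecomposable.

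**Lemma 5.** *$V(H)$ has a partition into $O(L)$ parts of two kinds. A* simple *part is one degree class. A* band *$\beta$ is a union of degree classes such that every separator of two vertices of $\beta$ lies in one simple part $\Lambda(\beta)$.*

*Proof.* Define a digraph on the degrees occurring in $H$. For $i\ne i'$, there is an arc $i\to i'$ *via* $j$ if $H$ has an edge of type $ij$ and a non-edge of type $i'j$. By (1), all arcs with $i>i'$ exist. So the strong components are intervals.

*Step 1: there are at most two strong components.* Cut between two consecutive strong components. Let $U$ be the set of vertices above the cut and $W$ the set below. No vertex has both a neighbour in $W$ and a non-neighbour in $U$.

Let $K$ consist of the vertices with no non-neighbour in $U$, and let $S=V(H)\setminus K$. Vertices of $S$ have no neighbour in $W$, so $W\cap K$ or $U\cap S$ is empty. In the first case, $H$ is the composition of the graph with sides $U\cap K,W$ and the graph $H[U\cap S]$. In the second, it is the composition of the graph with sides $U,W\cap S$ and $H[W\cap K]$. Indecomposability forces both sets to be empty. Thus $U$ is a clique and $W$ is stable.

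If there were two such cuts, exactly one vertex would lie between them. It would be complete to the clique above and anticomplete to the stable set below. This would decompose $H$.

*Step 2: short paths.* In a strong component, take a shortest path $i_0\to\dots\to i_m$ from the lowest degree to the highest. We show that $m=O(L)$.

Let $i_p\to i_{p+1}$ be via $j_p$, with edge $e_p$ and non-edge $f_p$. By minimality, type $i_qj_p$ has no non-edge if $q\ge p+2$, and no edge if $q\le p-1$. In particular the $j_p$ are distinct.

Call $p\le m-2$ exceptional if $j_p\in\{i_{p+1},i_{p+2}\}$. If $p$ and $q\ge p+3$ were both exceptional, type $j_pj_q$ would have neither edges nor non-edges. So at most three indices are exceptional.

For any other $p\le m-2$, there is an edge of type $i_{p+2}j_p$. With $e_{p+1},f_p,f_{p+1}$ it forms a square with row set $\{i_{p+1},i_{p+2}\}$. Applying Lemma 4 to the even indices gives $m=O(L)$.

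*Step 3: forks.* Mark every degree within distance 20 of some $i_p$ on either path. Put two unmarked degrees in the same *group* if they are congruent modulo 20 and no marked degree lies between them. There are $O(L)$ marked degrees and $O(L)$ groups.

A *fork* is a tuple $(u,v,z,z')$ such that $\deg u>\deg v$ belong to one group, and $z,z'$ are separators of $u,v$ with different degrees. Its interval is $[\deg v,\deg u]$. By (1), we may always choose $z$ adjacent to $u$. We claim that a family of forks with one residue and disjoint intervals has size $O(L)$.

Forks with $z'$ adjacent to $v$ are squares, so there are at most $5L$ of them. Discard these. Assign each remaining fork to an arc of one of the two paths with $i_p<\deg v<\deg u<i_{p+1}$.

On each path, a given pair equals $e_p$ or $f_p$ for at most two indices $p$. Hence the arcs of that path can be 3-coloured so that arcs of one colour use distinct pairs. Keep a sixth of the forks, all assigned to one colour on one path. As in Lemma 4, keep a fifth of those so that no $z$ or $z'$ is the $u$ or $v$ of another fork. Call the pairs in $\{u,v\}\times\{z,z'\}$ *protected*. Each $u$ or $v$ lies only in the two protected pairs of its own fork.

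For each arc with an assigned fork, toggle $e_p$ and $f_p$. This moves one unit of degree sum from class $i_p$ to class $i_{p+1}$. We move it back along a sequence
$$a,u_1,v_1,\dots,u_h,v_h,b,$$
where $\deg a=i_{p+1}$, $\deg b=i_p$, and the assigned forks appear in decreasing order. For consecutive terms $y,y'$, make a *transfer*: replace an edge $yw$ by a non-edge $y'w$.

A vertex lies in at most four of the pairs $e_p,f_p$. It gives at most one transfer and receives at most one. So its degree always stays within 5 of its original value. By (1), each transfer has at least ten choices of $w$, whatever the order of the transfers.

First do all the toggles, and all transfers involving the ends $a,b$. These change $O(L)$ pairs, and so affect the protected pairs of only $O(L)$ forks. For each unaffected fork, make the transfer from $u$ to $v$ with $w=z$. Make the remaining transfers without changing a protected pair; this excludes at most four choices each time.

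The result is a near-realization in which every unaffected fork has become a square. Lemma 4 proves the claim.

*Step 4: the partition.* For intervals, the largest size of a disjoint family equals the least number of points meeting all of them. So, for each residue, $O(L)$ degrees meet all fork intervals. Make these classes and the marked classes simple parts, and cut the groups at these degrees. We obtain $O(L)$ pieces without forks. Break any piece with at most two classes into simple parts.

Let $\beta$ be a remaining piece. For $u,v\in\beta$ of different degrees, all separators lie in one class $c(u,v)$, and there are at least 20 of them. If $u,v,w\in\beta$ have different degrees, a separator of $u,v$ other than $w$ separates $w$ from $u$ or from $v$. Thus each of $c(u,v),c(u,w),c(v,w)$ equals one of the others, and all three are equal. Since $\beta$ has at least three classes, $c$ is constant. Call its value $\Lambda(\beta)$.

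A separator $z$ of two vertices of equal degree in $\beta$ separates one of them from any vertex $w\ne z$ of another degree in $\beta$. So $z\in\Lambda(\beta)$ as well. Finally, make each $\Lambda(\beta)$ a simple part, removing it from any piece that contains it. ∎

Fix $\varepsilon=10^{-7}$ and $s=\lceil C_0L\rceil$, where $C_0$ is a sufficiently large absolute constant. For a degree class $\alpha$, put $m_\alpha(z)=1$ if $z$ has more than $|\alpha|/2$ neighbours in $\alpha$, and $m_\alpha(z)=0$ otherwise. An ordered pair $(a,z)$ with $a\in\alpha$ and $a\ne z$ is *atypical* if its adjacency differs from $m_\alpha(z)$.

**Lemma 6.** *If $A\subseteq\alpha$ and $Z\subseteq V(H)$ have size $s$, then at most $\varepsilon s^2$ pairs in $A\times Z$ are atypical.*

*Proof.* Otherwise, at least $\varepsilon s/2$ vertices of $Z$ are each atypical with at least $\varepsilon s/2$ vertices of $A$. Let $A'$ be a random $s$-subset of $\alpha$. Each vertex is typical with at least $s/2-1$ vertices of $A'$ in expectation. So it is typical with at least $s/4$ of them with probability at least $1/4$.

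We can therefore choose $A'$ and a set $Z'\subseteq Z$ of size $\lfloor\varepsilon s/8\rfloor$ such that each $z\in Z'$ has at least $\varepsilon s/4$ neighbours and at least $\varepsilon s/4$ non-neighbours in $B=(A\cup A')\setminus Z'$.

Suppose $a\in B$ has at least two more neighbours in $Z'$ than $a'\in B$ has. By (1), there is a separator in $Z'$ adjacent to $a$, and a separator outside $Z'$ adjacent to $a'$. Perform the resulting switch. It preserves the number of neighbours in $B$ of every $z\in Z'$. Repeating, we reach a realization in which the numbers of neighbours in $Z'$ of the vertices of $B$ differ by at most one.

Each $z\in Z'$ separates $\Omega(s^2)$ pairs in $B$. Hence $\Omega(s^2)$ pairs have $\Omega(s)$ separators in $Z'$. For each pair, those separators divide almost equally between its two vertices. There are therefore $\Omega(s^4)$ switches between a pair in $B$ and a pair in $Z'$.

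Pair up $B$ at random, and likewise $Z'$, leaving at most one vertex over in each. A given switch survives with probability $\Omega(s^{-2})$. We obtain a switch system with at most $2s$ nodes and $\Omega(s^2)$ edges. This contradicts Lemma 3 when $C_0$ is large. ∎

**Lemma 7.** *There are a set $X_0$ of $O(L^2)$ vertices and a pattern on $H-X_0$ with $O(L)$ colours such that:*

1. *vertices of different colours have different degrees in $H$;*
2. *only $O(L)$ pairs of colours carry edges of $D$;*
3. *if $A,Z\subseteq V(H)\setminus X_0$ have size $s$ and $A$ has one colour, at most $\varepsilon s^2$ pairs in $A\times Z$ lie in $D$.*

*Proof.* Start with the partition of Lemma 5. In a band $\beta$, the degree of a vertex determines its number of neighbours in $\Lambda(\beta)$. Split $\beta$ according to $m_{\Lambda(\beta)}$. The pieces are still unions of degree classes. Now $m_\alpha$ is constant on each band for every simple part $\alpha$. These parts will be the colours, which gives (1) of the statement.

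Call a pair of parts, possibly equal, *mixed* if it carries both an edge and a non-edge. A pair of bands is never mixed. We claim that only $O(L)$ pairs are mixed.

Ignore the $O(L)$ pairs of the forms $\{\alpha,\alpha\}$ and $\{\beta,\Lambda(\beta)\}$. Choose one degree class in each part. Every other mixed pair remains mixed on the chosen classes. Take a bipartite subgraph with at least half the edges of the graph of these mixed pairs; say it has $n$ vertices and $m$ edges. Each of its at least $2^{m-n}$ even edge sets decomposes into even cycles. Going round these cycles, alternately add and delete an edge of the corresponding type in $H$. This gives near-realizations with different forms. By Lemma 4, $m\le n+L$, which proves the claim.

Put all parts of size less than $2s$ into $X_0$. On a non-mixed pair of remaining parts, let $P$ be the adjacency. For a mixed pair $\alpha,\beta$ with $\alpha$ simple, proceed as follows.

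* If $\beta$ is a band, let $P(\alpha,\beta)$ be the value of $m_\alpha$ on $\beta$. If $\alpha\ne\Lambda(\beta)$, each $a\in\alpha$ is atypical with all of $\beta$ or with none of it. By Lemma 6, fewer than $s$ vertices are of the first kind. Put them into $X_0$.
* Suppose $\beta$ is simple. There cannot be $s$ vertices of $\beta$ with one value of $m_\alpha$ and $s$ vertices of $\alpha$ with the opposite value of $m_\beta$. Otherwise every pair between them would be atypical in one order, contrary to Lemma 6. Both parts have size at least $2s$. So there is a value $P(\alpha,\beta)$ taken by $m_\alpha$ on $\beta$ and by $m_\beta$ on $\alpha$, with fewer than $s$ exceptions in each. Put the exceptions into $X_0$.

Then $|X_0|=O(Ls)=O(L^2)$, and the second assertion holds. If $A$ lies in a simple part, all deviations at $A$ are atypical pairs, so the third assertion is Lemma 6. If $A$ lies in a band $\beta$, all deviations at $A$ go to $\Lambda(\beta)$. If there are any, extend $Z\cap\Lambda(\beta)$ to an $s$-subset of $\Lambda(\beta)$, and apply Lemma 6 with the two sets exchanged. ∎

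## 5. Stability

**Proposition 8.** *An indecomposable graph $H$ has a set $X$ of $O(L^2)$ vertices that meets every nontrivial switch. Moreover, $H-X$ has a model with $O(L)$ colours in which the leaves of each star are twins in $H$.*

*Proof.* Use the pattern of Lemma 7. For a colour $\gamma$, a *$\gamma$-triple* is a triple $(a,b,d)$ of distinct vertices with
$$ab\in E(H),\qquad ad\notin E(H),\qquad P(\gamma,b)=0,\qquad P(\gamma,d)=1.$$
An *$(\alpha,\beta)$-link* is an ordered pair $(a,b)$ of colours $\alpha,\beta$ with $ab\in D$. Its *profile* is the function on $V(H)$ whose value at $z\notin\{a,b\}$ is the adjacency of $a,z$, and whose value at $z\in\{a,b\}$ is $P(a,z)$.

Consider the following families, of which $O(L)$ are nonempty:

* for each $\gamma$, the vertices of colour $\gamma$;
* for each $\gamma$, the $\gamma$-triples;
* for each $(\alpha,\beta)$, the $(\alpha,\beta)$-links;
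* for each $(\alpha,\beta)$, the pairs of disjoint $(\alpha,\beta)$-links with different profiles.

Call $R\subseteq V(H)\setminus X_0$ *tidy* if each family has either no member in $R$ or $100s$ disjoint members in $R$. We seek a tidy set with two properties.

**(A)** If $\gamma$ occurs in $R$, there is no $\gamma$-triple in $R$.

**(B)** Suppose $R$ contains $(\alpha,\beta)$-links and $(\gamma,\delta)$-links, and $P$ is constant on $\{\alpha,\gamma\}\times\{\beta,\delta\}$. Then all these links have the same profile, or all their reverses have the same profile.

Let $R$ be tidy, and let $\ell$ be an integer with $2\le\ell\le L$. We show that a failure of either property yields, after some switches, a connected admissible switch system with $2\ell$ edges.

*If (A) fails.* In $R$, choose an $s$-set of colour $\gamma$ and $s$ disjoint $\gamma$-triples $(a_i,b_i,d_i)$ avoiding it. By Lemma 7(3), some two vertices $c,c'$ of the set have at most $4\varepsilon s$ deviations in total to the $b_i,d_i$. Keep $2\ell$ triples with no such deviation.

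For each of them, replace $a_ib_i,cd_i$ by $cb_i,a_id_i$. Now $\{c,c'\}$ forms a switch with each $\{b_i,d_i\}$. The vertices $b_i,d_i$ have different colours, hence different degrees. This gives an admissible star with $2\ell$ edges.

*If (B) fails.* By symmetry between edges and non-edges, assume the constant is 0. There are two sets of $s$ of the given links, each set with a single ordered colour pair, such that no profile occurs more than $s$ times in their union. To see this, suppose first that one colour pair has two links with different profiles. One of them differs from a third link disjoint from both, so the fourth family applies. Otherwise each colour pair has a single profile, these differ, and we take $s$ links of each.

Choose two such sets for the reversed links as well. By tidiness, all $4s$ links can be taken disjoint. Their vertices span at most $64\varepsilon s^2$ edges of $D$.

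Among the first $2s$ links, at least $s^2/2$ pairs have different profiles and no deviation between them. We can therefore choose $n=\lceil s/8\rceil$ disjoint such pairs. Call them *left quadruples*, and obtain $n$ *right quadruples* from the reversed links in the same way.

In a quadruple $(a,b),(c,d)$, the vertices $a,c$ have a separator $x$ outside the quadruple. If their colours differ, this follows from (1). If their colours agree, it holds because the two profiles agree on $a,b,c,d$. Name the links so that $x$ is adjacent to $a$. The *preparatory switch* replaces $ax,cd$ by $cx,ad$. After it, the *hub* $a$ has the two *spare neighbours* $b,d$.

Call a left and a right quadruple *compatible* if there is no deviation between them and neither contains the other's $x$. At most $64\varepsilon s^2+2n\le n^2/100$ pairs are incompatible. Discard the quadruples incompatible with more than $n/10$ others; there are at most $n/10$ on each side.

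Greedily fill $2\ell$ cyclic positions, alternately with two left and two right quadruples. Require quadruples in consecutive positions to be compatible, and require that no quadruple contain the $x$ of an earlier one. At each choice at most $n/10+4n/10+8\ell<n$ candidates are unavailable, so this is possible.

Perform the preparatory switches of the chosen quadruples. They use different vertex pairs, and change no adjacency between consecutive positions. Next, match the two quadruples in each position to the two in the next. For matched hubs $h,h'$, take unused spare neighbours $p,p'$ and replace $hp,h'p'$ by $hh',pp'$. Compatibility ensures that $hh'$ and $pp'$ were non-edges. The pairs of hubs now form a switch system that is a cycle of length $2\ell$.

*Finding $R$.* Start with $R=V(H)\setminus X_0$. Whenever a family violates tidiness, delete the vertices of a maximal disjoint collection of its members. That family then stays empty in $R$, so these deletions total $O(Ls)$ vertices.

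Whenever $R$ is tidy but fails (A) or (B), record the construction above, using $\ell=2,3,\dots$ in turn. Then delete from $R$ the $O(L)$ vertices it uses, including the separators $x$.

Every vertex pair used by a construction has an end in the current $R$, and that end was not used earlier. So the recorded constructions can all be performed together. After $m$ constructions we have $2^m$ non-isomorphic admissible subgraphs, because the $m$ components have different sizes. By Lemma 3, $m\le\log r(H)$. The process therefore ends with a tidy $R$ satisfying (A) and (B). The set $X=V(H)\setminus R$ has size $O(L^2)$.

*Switches in $R$ are trivial.* Take a switch in $R$ with edges $ab,cd$, and let $\gamma$ be the colour of $c$. If neither $cb$ nor $cd$ is in $D$, then $(a,b,d)$ is a $\gamma$-triple. If both are, then $(c,d,b)$ is one. So exactly one is in $D$, and the same holds at each of the four vertices.

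The deviations among the four pairs are thus $ab,cd$ or $ad,cb$. In either case $P$ is constant on the four pairs, and (B) shows that the switch is trivial in $H$.

*The pattern on $R$ is a model.* Suppose $a$ has two $D$-neighbours $b,z$ in $R$. Let the colours of $a,b,z$ be $\alpha,\beta,\zeta$. By (A), $P(\alpha,\beta)=P(\alpha,\zeta)$. The profiles of $(a,b)$ and $(a,z)$ differ at $b$. By (B), all $(\beta,\alpha)$-links and $(\zeta,\alpha)$-links in $R$ have one profile. In particular $b,z$ are twins in $H$.

Suppose $b$ also had a second $D$-neighbour in $R$. By the same argument, all $(\alpha,\beta)$-links in $R$ would have one profile. Take $s$ disjoint such links $(a_i,b_i)$ avoiding $a,b,z$. Comparing $(a_i,b_i)$ with $(a,b)$ gives $a_iz\in D$. Comparing $(b_j,a_j)$ with $(z,a)$ then gives $a_ib_j\in D$ for all $i,j$. This contradicts Lemma 7(3). So every component of $D[R]$ is a star. ∎

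**Proof of Theorem 2.** Apply Proposition 8 to each factor $H_i$ with $r(H_i)\ge2$, and let $X$ be the union of the resulting sets. By (2),
$$|X|=O\Bigl(\sum_i\log^2r(H_i)\Bigr)=O(\log^2r(H)).$$
Each factor of $H-X$ is a unigraph factor of $H$, or has only trivial switches. By (F1) and (2), $H-X$ is a unigraph. The assertion about $\mathcal H_k$ follows by taking induced subgraphs.

For sharpness, take $m$ disjoint triangles. Their realizations are unions of cycles, so $r(mK_3)$ is at most the number of partitions of $3m$, which is $2^{O(\sqrt m)}$. An induced $2K_3$ carries a switch system that is a triangle, so by Lemma 3 it lies in no unigraph. Hence at least $m-1$ deletions are needed to reach $\mathcal H_1$. ∎

## 6. Enlarging a graph without increasing $r$

From now on fix $k$ and put $L=2+\log k$. Call a quantity *small* if it is at most $L^{O(1)}$. Let $\rho=O(L^2)$ be an integer, at least 10, that bounds $|X|$ in Proposition 8 whenever $r(H)\le k$. Put $M=100\rho$. If $r(H)\le k$, then

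$$\text{no realization of $H$ has $\rho+1$ disjoint nontrivial switches in one factor.}\tag{3}$$

Let $N^*$ denote a fixed choice of open or closed neighbourhood. A set $Q\subseteq V(H)$ is *persistent*, for this choice, if every realization has at least five vertices $t$ with $N^*(t)=Q$. These vertices form a twin class, which we also call persistent.

**Lemma 9.** *Let $Q$ be persistent, and let $\mathcal Q$ be its orbit under the degree-preserving permutations of $V(H)$. Enlarging each twin class $\{t:N^*(t)=Q'\}$, for $Q'\in\mathcal Q$, by $m$ vertices does not increase $r$.*

*Proof.* All sets in $\mathcal Q$ are persistent. So the enlargement $\Phi(H')$ is defined for every realization $H'$. Isomorphisms between realizations preserve degrees, so isomorphic realizations have isomorphic enlargements.

Consider a switch in $\Phi(H')$. After permuting twins, it avoids the new vertices, and takes $H'$ to a realization $H''$. Each enlarged class has an untouched old vertex, and its new vertices remain twins of that vertex. The result is therefore $\Phi(H'')$. By (F1), every realization of $\Phi(H)$ is isomorphic to some $\Phi(H')$. ∎

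A *broom* consists of a set $Z$ of $M$ *centres* and disjoint sets $T_v\subseteq V(H)\setminus Z$, for $v\in Z$. We require that $|T_v|\ge M$ and that $v$ be the only neighbour in $Z$ of each $t\in T_v$.

**Lemma 10.** *Suppose $r(H)\le k$ and $H$ has a broom. There are a choice of $N^*$ and a union $S$ of degree classes, disjoint from $Z$, with the following properties. For every $v\in Z$, the set $S\cup\{v\}$ is persistent, and it equals $N^*(t)$ for all but at most $2\rho$ vertices $t\in T_v$.*

*Proof.* By (F3), the centres lie in one factor. Let $T=\bigcup T_v$. Suppose $T$ has $\rho+1$ disjoint pairs that are not twins in $H-Z$. Permute the attachments of $T$ to $Z$ so that these $2\rho+2$ vertices have different centres. This is a realization in which each pair forms a nontrivial switch with its centres, contrary to (3).

So all but at most $2\rho$ vertices of $T$ are twins in $H-Z$. Choose $N^*$ open if they are stable and closed if they form a clique. Let $S$ be their common set $N^*(t)\setminus Z$.

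In any realization, call $t\notin Z$ a *$v$-leaf* if $N^*(t)=S\cup\{v\}$. Let $n_v$ be the number of $v$-leaves. All leaves have the same degree $\delta$, and $S$ contains all leaves or none. Let $b$ be the number of vertices of degree greater than $\delta$.

*Claim. In a realization with $n_u\ge M/2$ for every $u\in Z$, we have $|n_v-(\deg v-b)|\le4\rho+1$ for every $v\in Z$.*

Fix $v$. Call $w\ne v$ *wrong* if either $\deg w>\delta$ and $w$ is not adjacent to $v$, or $\deg w\le\delta$ and $w$ is a neighbour of $v$ but not a $v$-leaf. No leaf is wrong. Counting the neighbours of $v$, we see that it suffices to show that at most $4\rho$ vertices are wrong.

Otherwise take $4\rho+1$ wrong vertices. Reserve five centres for each, all distinct and different from $v$ and from the chosen vertices. For each chosen $w$, three of its centres $u_1,u_2,u_3$ have the same adjacency to $w$. Keep $\rho+1$ vertices $w$ that agree in this adjacency and in whether $\deg w>\delta$. For each in turn, perform one switch.

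* Suppose $w$ is not adjacent to the $u_i$. Take a $u_1$-leaf $t$, and replace $wy,tu_1$ by $wu_1,ty$. If $\deg w\le\delta$, use $y=v$. Otherwise a suitable $y$ exists by (1).
* Suppose $w$ is adjacent to the $u_i$. Take an unused $v$-leaf $t$, and replace $wu_2,ty$ by $wy,tu_2$. If $\deg w>\delta$, use $y=v$. Otherwise a suitable $y$ exists by (1).

Every changed pair meets $\{w,t\}$. So a switch does not affect the adjacencies of any other chosen vertex, or of the leaves used for it, to its reserved centres.

Now $w$ is adjacent to $u_1$ and not to $u_2$. For an original $u_2$-leaf $t'$, the pairs $\{w,t'\}$ and $\{u_1,u_2\}$ form a switch. Another original $u_2$-leaf separates $u_1,u_2$. The vertices $w,t'$ also have a further separator:

* If $\deg w\ne\delta$, this follows from (1).
* If $w$ was adjacent to the $u_i$, take $u_3$.
* In the remaining case, originally $N^*(w)\ne S\cup\{v\}$. For $w\notin Z$ this is the definition. For $w\in Z$ it holds because $w$ is adjacent to some leaves but not all. The two sets have the same size, so they differ at some $y'\ne w$. Note that $y'\notin\{v,u_1,u_2\}$, and choose $t'\ne y'$. All our switches used $y=v$, so $y'$ still separates $w,t'$.

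We have $\rho+1$ disjoint nontrivial switches, contrary to (3). This proves the claim.

In $H$ we have $n_v\ge M-2\rho$. The number $\deg v-b$ is the same in all realizations. By the claim, any realization with all $n_u\ge M/2$ therefore has
$$n_v\ge M-10\rho-2\ge M/2+4$$
for all $v$. A switch changes $n_v$ by at most four. By (F1), $n_v\ge M/2$ in every realization, which proves persistence.

Finally, suppose $y\in S$ and $y'\notin S$ have equal degree. Transposing them gives a realization. Hence, for each $v\in Z\setminus\{y'\}$, at least $M/2$ vertices of $H$ have neighbourhood $(S\setminus\{y\})\cup\{y',v\}$. Pair such vertices with leaves of other centres, avoiding $y,y'$. Each pair is separated by $y$, and so forms a nontrivial switch with its two centres. We obtain $\rho+1$ disjoint such switches, again contrary to (3). ∎

Complementation preserves $r$ and persistent twin classes. In applications we therefore also use the word *broom* for a broom in the complement.

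A *reduced host* of $G\in\mathcal H_k$ is a graph $H$ containing $G$, with $r(H)\le k$, that has as few distinct degrees as possible.

**Lemma 11.** *There is a small integer $\omega$ with the following property. Let $U$ be the vertex set of a proper factor of a reduced host $H$. In every realization, the factor on $U$ has a pure model with at most $\omega$ colours and at most $\omega$ shapes. Moreover, realizations with a marked $n$-tuple of distinct vertices of $U$ fall into at most $k(2\omega n)^n$ isomorphism classes.*

*Proof.* First, the centres of a broom in any realization have equal degrees. Suppose instead that $\deg v'-\deg v=m>0$, complementing if necessary so that Lemma 10 applies. Apply Lemma 9 to $H$ with this $m$ and with
$$\mathcal Q=\{S\cup\{u\}:\deg u=\deg v\}.$$
An old vertex gains $m$ neighbours for each member of $\mathcal Q$ containing it. So equal degrees remain equal, and $v,v'$ acquire the same degree. New vertices have the degrees of their twins. This contradicts the choice of $H$.

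For each realization, fix a set $X\subseteq U$ as in Proposition 8. The *trace* of $y\in U\setminus X$ is $N(y)\cap X$. Let $\tau$ be the largest number of different traces in any realization, or 1 if there are none.

Refine the model of Proposition 8 by trace and side, and give each vertex of $X$ its own colour. This gives a pure model of the factor with $q=O(L\tau+\rho)$ colours.

Fix a centre colour and a leaf colour. If at least $M$ of the corresponding stars have at least $M$ leaves, then any $M$ of those form a broom, so they all have the same size. There are therefore at most $q+2Mq^2$ shapes. Let $\omega=(L\tau)^{O(1)}$ bound this number.

The automorphism orbit of an $n$-tuple is determined by three data for each entry: the shape of its star, whether it is the centre, and the first entry in the same star. This gives the bound $k(2\omega n)^n$.

It remains to show that $\tau$ is small. We may assume $\tau>1$. In a realization attaining $\tau$, choose a set $Y$ of $m\ge\tau/(\rho+1)$ vertices with different traces of equal size. At least $2^m/(m+1)^{\rho+1}$ subsets $Y'\subseteq Y$ agree in $|Y'|$ and in all the numbers $|N(z)\cap Y'|$, for $z\in X$. Fix one of them, $Y_1$.

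For each of these subsets $Y_2$, give the vertices of $Y_1$ the traces of the vertices of $Y_2$, bijectively. This produces a realization whose multiset of traces determines $Y_2$. Marking the vertices of $X$, we conclude that
$$2^m\le(m+1)^{\rho+1}\,k\,(2\omega\rho)^\rho.$$
Thus $\tau=O(\rho^2\log(L\tau))$. Hence $\tau$ and $\omega$ are small. ∎

Put $\theta=100k\omega$.

**Lemma 12.** *Let $H$ and $U$ be as in Lemma 11, with such a model.*

(a) *Every twin class in $U$ of size at least $\theta$ is persistent.*

(b) *Suppose a shape with at least one leaf occurs at least $\theta$ times. Add one more star of that shape, with adjacencies given by the model and by the sides of its colours. The resulting graph lies in $\mathcal H_k$.*

*Proof.* (a) By Lemma 11 with $n=1$, twin classes in $U$ have at most $2k\omega$ different sizes over all realizations. Let $Q$ be the common neighbourhood of the given class. The number of vertices with $N^*(t)=Q$ changes by at most four in a switch. While it is at least five, it is the size of a twin class in $U$. To fall below five, it would have to take more than $2k\omega$ such values.

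(b) For twin classes $A,B$, write $[A,B]$ for the adjacency of distinct vertices $a\in A$ and $b\in B$. We allow $A=B$ if $|A|\ge2$. An *array* is a family of at least five disjoint *cells* $A_i\cup B_i$, where $A_i,B_i$ are twin classes, such that for $i\ne j$:

* $[A_i,B_i]\ne[A_i,B_j]$;
* an automorphism exchanges $A_i$ with $A_j$ and $B_i$ with $B_j$, and fixes all other vertices.

The roles of $A$ and $B$ are symmetric.

It is enough to check these conditions when $A_i,B_i$ are merely sets of twins. Indeed, suppose a vertex $u$ in cell $i$ had a twin $y$ outside it. Exchange cell $i$ with a cell avoiding $y$. Then $u$ is a twin of its image, contrary to the first condition. So each cell is a union of one or two twin classes, and the cells form an array. In particular, the given stars form an array. Also, the cells of an array untouched by a switch still form an array afterwards, if at least five remain.

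Cells of any two arrays are equal or disjoint. Otherwise write them as $A\cup B$ and $A\cup\tilde B$, with $B\notin\{A,\tilde B\}$. Choose another cell $A'\cup B'$ of the first array, avoiding $\tilde B$. Choose a cell of the second array avoiding $A,B,A',B'$, and let $A''$ be its class corresponding to $A$. The exchange in the second array turns $[A,B]\ne[A,B']$ into $[A'',B]\ne[A'',B']$. The exchange in the first fixes $A''$ and swaps $B,B'$, a contradiction.

If two arrays share a cell, their union is an array, by conjugating exchanges through that cell. So maximal arrays are vertex-disjoint. By Lemma 11, the maximal arrays in $U$ have at most $2k\omega$ different sizes over all realizations. Choose $h$, with $5\le h\le\theta-4$, such that none has between $h$ and $h+3$ cells. Call those with at least $h+4$ cells *large*.

A switch leaves at least $h$ cells of a large array untouched. These cells lie in a large array of the new realization. The same holds for the reverse switch, so a switch gives a bijection between the large arrays.

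For a realization $H'$, form $\Phi(H')$ by adding one cell to every large array. This is well defined: the adjacency of a cell vertex to a vertex outside its cell depends on the former only through its array and its position, $A$ or $B$. Isomorphic realizations have isomorphic enlargements.

After permuting cells, any switch in $\Phi(H')$ avoids the new cells, and takes $H'$ to some $H''$. The new cells remain copies of untouched old cells, so the result is $\Phi(H'')$. By (F1), $r(\Phi(H))\le k$. The given stars belong to a large array, so $\Phi(H)$ contains the required graph. ∎

## 7. Proof of Theorem 1

### The upper bound

Let $G$ be a minimal forbidden induced subgraph for $\mathcal H_k$. Every proper induced subgraph $G'$ has a reduced host $H$. In Claims 1–3 we suppose the claim false, delete part of $G$, and restore it by enlarging $H$. This gives the contradiction $G\in\mathcal H_k$.

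**Claim 1.** *$G$ has no broom in which some $T_v$ consists of more than $M$ twins.*

Delete one vertex of $T_v$. The host still has a broom. By Lemma 10, at least two remaining vertices of $T_v$ lie in one persistent twin class. Enlarging it by Lemma 9 restores $G$.

**Claim 2.** *Every twin class of $G$ has at most $2\omega M\theta$ vertices.*

Delete one vertex of a larger class, leaving $T$. By complementation, assume $T$ is stable.

Suppose $t_1,t_2\in T$ lie in different factors of $H$, with $t_1$ in the earlier one. Then $t_1$ is on the stable side. Insert a one-vertex factor $t$, on the stable side, just after the factor of $t_1$. By (2), this preserves $r$. Since $N(t_1)\subseteq N(t)\subseteq N(t_2)$, it restores $G$.

So $T$ lies in one factor. Take its model from Lemma 11. Choose a set $T'$ of $M\theta$ vertices of $T$ that are all centres, or all leaves, of stars of one shape. If $\theta$ of them are twins in $H$, use Lemmas 12(a) and 9.

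Otherwise the shape has a leaf, and $T'$ meets more than $M$ stars. No $t\in T'$ has a $D$-neighbour $z$ in $G'$. If it did, all of $T'\setminus\{z\}$ would be leaves of $z$, and hence twins in $H$.

If the shape occurs at least $\theta$ times, add a star by Lemma 12(b). Its copy of a vertex of $T'$ restores $G$. If the shape occurs fewer than $\theta$ times, one star contains more than $M$ vertices of $T'$. That star and $M-1$ others form a broom. By Lemma 10 its leaves lie in a persistent twin class, and Lemma 9 restores $G$.

**Claim 3.** *In any model of a factor of $G$, a shape with at least one leaf occurs at most $\omega^3\theta$ times.*

Delete one star of that shape. Let $C_i$ be the others, with centres $v_i$ and corresponding leaves $t_i$. By (F3), they all lie in one factor of $H$. Let $D$ be the deviation graph of its pure model from Lemma 11. Keep $\omega\theta$ indices for which the $v_i$ have one colour in this model, and the $t_i$ have one colour.

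A vertex of $G'$ outside $C_i\cup C_j$ separates neither $v_i,v_j$ nor $t_i,t_j$. So a vertex $z$ of $G'$ in this factor is $D$-adjacent to all or none of the $v_j$ with $z\notin C_j$. Call it *universal* in the first case.

Since $D$ has no 4-cycle, at most one vertex is universal. If $t_i$ is not universal, then $t_iv_i\in D$, because $t_i$ separates $v_i$ from the other centres. A universal vertex $z$ would therefore give a path $t_iv_izv_j$ in $D$, which is impossible. So no vertex is universal, and the $D$-neighbours of $v_i$ in $G'$ are exactly the leaves of $C_i$. Similarly, a $D$-neighbour $z$ of $t_i$ in $G'-C_i$ would give a path $v_it_izt_j$.

Consequently the star of $D$ containing $v_i$ meets $G'$ exactly in $C_i$. By purity, all leaves of $C_i$ have the colour of $t_i$. At least $\theta$ of these stars of $D$ have one shape. Add another by Lemma 12(b), and take in it the copy of one of the corresponding sets $C_i$. This copy has the same adjacencies to $G'-C_i$ as $C_i$ has, and the same adjacencies to $C_i$ as any other kept $C_j$ has. It restores $G$.

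**Claim 4.** *Each factor $F$ of $G$ has at most $kL^{O(1)}$ vertices.*

We may assume $F$ is proper. By (F3), we can build $V(F)$ from a single vertex by repeatedly adding a switch that meets the current set. Every intermediate set induces an indecomposable graph. Thus $F-Y$ is indecomposable for some $Y$ with $1\le|Y|\le3$.

The graph $F-Y$ lies in one factor of a reduced host, so it has a pure model with at most $\omega$ colours. Refine this by side and by adjacency to $Y$, and give each vertex of $Y$ its own colour. We get a model of $F$ with $q\le16\omega+3$ colours, in which the leaves of each star use at most 16 colours.

By Claim 1, fewer than $Mq^2$ stars have more than $M$ leaves of one colour. By Claim 2, each of these has at most $kL^{O(1)}$ vertices. Every other star has at most $16M+1$ vertices, and these stars have at most $q\,(q(M+1))^{16}$ shapes. By Claims 2 and 3, each shape occurs at most $kL^{O(1)}$ times. This proves Claim 4.

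Divide the sequence of factors of $G$ into *blocks*. Each proper factor is a block, and so is the last factor. The other blocks are the maximal runs of one-vertex factors on the same side. Such a run consists of twins. By Claims 2 and 4, every block has at most $kL^{O(1)}$ vertices. The next claim therefore completes the upper bound.

**Claim 5.** *The number of blocks of $G$ is small.*

Call a sequence of $16\omega^2$ consecutive blocks, not including the last, *long*. Any two consecutive blocks in it contain a clique-side vertex and a stable-side vertex. So a long sequence contains vertices $a_i,b_i$, for $1\le i\le4\omega^2$, with $a_i$ adjacent to $b_j$ exactly when $i\le j$.

Its composition has no model with at most $\omega$ colours. Indeed, four indices would have the same pair of colours; renumber them $1,2,3,4$ in order. Then $\{a_1,a_2\}$ is complete to $\{b_3,b_4\}$, while $\{a_3,a_4\}$ is anticomplete to $\{b_1,b_2\}$. One of these gives a 4-cycle in $D$.

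Let $G'$ be obtained by deleting some factors of $G$, and let $H$ be a reduced host of $G'$. By (F2), the factors of $H$ cut the factor sequence of $G'$ into consecutive *segments*. By Lemma 11, no segment contains a long sequence.

Call a factor of $G$ other than the last *tame* if it embeds, respecting sides, in an indecomposable unigraph with sides. Delete the first factor of $G$ and take a reduced host. By (2), at most $L$ of its factors are last or are not unigraphs. Hence all but a small number of the blocks of $G$ consist of tame factors.

Suppose there were $32\omega^2+1$ consecutive blocks of tame factors. Delete the middle block and take a reduced host $H$. The long sequence on each side of the deleted block contains a boundary between segments. We can therefore write
$$G=G_1\circ G_2\circ G_3,\qquad H=H_1\circ H_2\circ H_3,$$
where $H_1$ contains $G_1$ respecting sides, $H_3$ contains $G_3$, and $G_2$ is a composition of tame factors. Replace $H_2$ by the composition of unigraphs containing those factors. The new graph contains $G$ and has $r\le k$ by (2), a contradiction.

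So every run of tame blocks has small length, which proves Claim 5.

### The lower bound

Define $G_n$ as follows. Take a clique of size $2n$, and two nonadjacent vertices $u,v$, each with $n$ neighbours in the clique. Add pendant vertices so that every clique vertex has exactly two neighbours outside the clique. Varying the neighbourhoods of $u,v$ gives realizations with each value $0,1,\dots,n$ of $|N(u)\cap N(v)|$.

Suppose $G_n$ has a reduced host. Its realizations then give at least $n+1$ values of $|N(u)\cap N(v)|$. The vertices $u,v$ lie in one factor, since they belong to a switch in some realization. Lemma 11 gives $n+1\le k(4\omega)^2$. So $G_n\notin\mathcal H_k$ for large $n$.

For such an $n$, let $F$ be a minimal forbidden induced subgraph contained in $G_n$. Suppose it has $m$ clique vertices. Let $F'$ be induced by those vertices, their pendant vertices, and $u,v$. Then $F'$ contains $F$.

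Comparing the degree sums on the clique and on the stable set shows that every realization of $F'$ has that same clique and stable set. Such a realization is determined up to isomorphism by $|N(u)\cap N(v)|$. If $u,v$ have degrees $a,b$ in $F'$, it follows that
$$k+1\le r(F')\le1+\min\{a,b,m-a,m-b\}\le1+m/2.$$
Hence $|V(F)|\ge m\ge2k$. This completes the proof of Theorem 1. ∎
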